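# A short proof of the Gill–Guillot theorem on binary actions of simple groups with one class of involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gill and Guillot classified the transitive binary actions with point stabilizer of even order for the finite simple groups with a single class of involutions. We give a short proof, based on a distributive law for intersections of point stabilizers. We quote only Bender's theorem on strongly embedded subgroups and the textbook description of a Sylow 2-normalizer in the three resulting families. The original proof also uses both.

## 1. Introduction

All groups and sets are finite, and groups act on the right. Let $G$ act on $\Omega$. Two tuples $I,J\in\Omega^n$, with $n\ge2$, are *2-related* if for all $i,j$ some element of $G$ maps $(I_i,I_j)$ to $(J_i,J_j)$. The action is *binary* if 2-related tuples always lie in the same $G$-orbit.

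**Theorem** (Gill–Guillot [5, Theorem 1.1]). *Let $G$ be a simple group with a single conjugacy class of involutions, and let $H$ be a proper subgroup of even order. The action of $G$ on the set $\Omega$ of right cosets of $H$ is binary if and only if both of the following hold:*

- *$G$ is $\mathrm{SL}_2(2^a)$ with $a\ge2$, or ${}^2B_2(2^{2a+1})$ with $a\ge1$, or $\mathrm{PSU}_3(2^a)$ with $a\ge 2$;*
- *$H$ is the centre of a Sylow 2-subgroup of $G$.*

In $\mathrm{SL}_2(2^a)$ the Sylow 2-subgroups are abelian, so there $H$ is a full Sylow 2-subgroup.

### Previous work

The only complete proof I know is that of [5]. It reduces to the three families using the component-group theorem of [4], a theorem of Aschbacher [1], and the Bender–Suzuki classification. It then eliminates the unwanted subgroups $H$ case by case, using:

- four lemmas from [7], on intermediate subgroups, suborbits, Frobenius groups and 2-transitive subsets;
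- explicit calculations with matrices and isotropic vectors;
- the maximal subgroups and alternating sections of $\mathrm{PSU}_3(q)$;
- a computer calculation for $\mathrm{PSU}_3(4)$;
- two further lemmas, on a graph of cubes in $\mathbb F_{q^2}$ and on actions that are nearly Frobenius.

Gill, Guillot and Liebeck [6] treat all simple groups of Lie type in characteristic 2 and generalize the "if" direction. For unitary groups their main theorem shows that $H$ *contains* the centre of a long root subgroup, without giving equality. Del Valle and Gill [3] treat the sporadic groups. They also announce work with Liebeck on groups of small Lie rank, which I have not seen.

### What is new

The contribution is a simpler proof of the "only if" direction. It uses none of the five items above, and it needs neither component groups nor Aschbacher's theorem. We work with all intersections of conjugates of $H$. These satisfy a distributive law (Lemma 1), which we apply three times.

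1. It produces a strongly embedded subgroup directly (Lemma 2).
2. Applied to a *minimal* intersection, it forces any unwanted $H$ to contain a Sylow 2-subgroup, and it settles $\mathrm{SL}_2(q)$ (Lemma 3). One lemma serves all three families.
3. It gives an orbit count that excludes the Suzuki and unitary groups together (Section 5).

Some ideas are borrowed, although they are proved here in full. Lemma 1 is the triple criterion [4, Lemma 2.4] with tuples in place of points. Its orbit form for points is used in [5], in an argument going back to Wiscons. Lemma 2(a) is a case of the fixity argument of [4], which adapts work of Gill, Hunt and Spiga. The scalars $\tau$ in Lemma 3 correspond to the neighbours of $1$ in the graph of cubes in [5]. The "if" direction is proved in Section 6 for completeness, with no claim of novelty.

## 2. Closed subgroups

Throughout Sections 2, 4 and 5, $G$ and $H$ satisfy the hypotheses of the Theorem and **the action on $\Omega$ is binary**.

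Call a subgroup *closed* if it is the stabilizer of a tuple of points of $\Omega$, that is, an intersection of conjugates of $H$. Conjugates and intersections of closed subgroups are closed.

**Lemma 1.** *Let $X,Y$ be closed. For every tuple $I$ we have $I^X\cap I^Y=I^{X\cap Y}$. Equivalently, for every closed subgroup $A$,*
$$AX\cap AY=A(X\cap Y).$$

*Proof.* Let $X$ and $Y$ be the stabilizers of tuples $J$ and $L$, and let $I'\in I^X\cap I^Y$. The concatenated tuples $(I,J,L)$ and $(I',J,L)$ are 2-related, because any two of the three blocks are matched by an element of $X$, an element of $Y$, or the identity. So some element of $G$ fixes $J$ and $L$ and maps $I$ to $I'$. Thus $I'\in I^{X\cap Y}$. The reverse inclusion is clear. For the second form, take $I$ with stabilizer $A$. ∎

A proper subgroup $M<G$ of even order is *strongly embedded* if $|M\cap M^g|$ is odd for all $g\in G\setminus M$.

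For an involution $s$, let $K_s$ be the smallest closed subgroup containing $s$. Since $K_s^g=K_{s^g}$ and all involutions are conjugate, these subgroups all have the same order. Hence
$$K_t=K_s\quad\text{for every involution } t\in K_s. \tag{1}$$

**Lemma 2.** (a) *If $s,t$ are commuting involutions, then $K_s=K_t$.*

(b) *$G$ has a strongly embedded subgroup.*

*Proof.* (a) Assume $s\neq t$ and put $A=K_{st}$. If $s\in A$, then also $t\in A$, and (1) applies. So suppose $s\notin A$. Since $s$ centralizes $st$, it normalizes $A$. The coset $As$ has order 2 in $N_G(A)/A$, so all its elements have even order. By Lemma 1,
$$s=(st)t\in AK_s\cap AK_t=A(K_s\cap K_t).$$
Thus $K_s\cap K_t$ meets $As$, and therefore contains an involution $u$. By (1), $K_s=K_u=K_t$.

(b) Take an involution $s\in H$, and put $K=K_s$ and $M=N_G(K)$. Then $M$ has even order. Also $M\ne G$, because $1\ne K\le H<G$ and $G$ is simple.

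The group $K$ has even order, so it has an odd number of involutions. Any involution $t\in M$ therefore centralizes one of them, and so $K_t=K$ by (a) and (1). Likewise $K_t=K^g$ for any involution $t\in M^g$. Hence if $|M\cap M^g|$ is even, then $K=K^g$, that is, $g\in M$. ∎

## 3. The quoted results

**Bender's theorem** ([2], building on work of Suzuki). *A simple group with a strongly embedded subgroup is isomorphic to $\mathrm{SL}_2(q)$, ${}^2B_2(q)$ or $\mathrm{PSU}_3(q)$, where $q\geq4$ is a power of 2 (an odd power for ${}^2B_2(q)$).*

Let $G$ be one of these groups. Let $P$ be a Sylow 2-subgroup, and put $Z=Z(P)$ and $B=N_G(P)$. We use the following standard facts; see [8, II.8 and II.10.12] and [9, §13].

**(F1)** $P$ acts regularly by conjugation on the set of all other Sylow 2-subgroups. Its centre $Z$ is elementary abelian of order $q$.

**(F2)** Some $w\in G$ interchanges $P$ with another Sylow 2-subgroup. The subgroup $T=B\cap B^w$ is cyclic of odd order and normalized by $w$, and $B=P\rtimes T$.

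**(F3)** Define $\Phi\trianglelefteq B$ by the table below. Then $P/\Phi$ can be identified with the additive group of a field $V$, and $T$ with a subgroup of $V^\times$, so that conjugation by $T$ is field multiplication. In every case $\mathbb F_q^\times\le T$.

| $G$ | order of $P$ | $\Phi$ | $V$ | $T$ |
|---|---|---|---|---|
| $\mathrm{SL}_2(q)$ | $q$ | $1$ | $\mathbb F_q$ | $V^\times$ |
| ${}^2B_2(q)$ | $q^2$ | $Z$ | $\mathbb F_q$ | $V^\times$ |
| $\mathrm{PSU}_3(q)$ | $q^3$ | $Z$ | $\mathbb F_{q^2}$ | index $\gcd(3,q+1)$ in $V^\times$ |

For example, in the unitary case $P$ consists of upper unitriangular matrices, and the map $P\to V$ takes the $(1,2)$ entry. Conjugation by $\operatorname{diag}(t,t^{q-1},t^{-q})$ multiplies that entry by $t^{q-2}$, and $\gcd(q-2,q^2-1)=\gcd(3,q+1)$.

By (F1), distinct Sylow 2-subgroups intersect trivially. This gives:

**(F4)** Each involution lies in a unique Sylow 2-subgroup, and commuting involutions lie in the same one.

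## 4. Minimal closed subgroups

We return to the binary action. By Lemma 2(b) and Bender's theorem, $G$ belongs to one of the three families, and we use the notation of Section 3.

**Lemma 3.** *Let $U$ be minimal among the closed subgroups properly containing $\Phi$. If $U\cap B\ne\Phi$, then $P\le U$.*

*Proof.* For $b\in B$, the subgroup $U\cap U^b$ is closed and contains $\Phi$. By minimality, either $U^b=U$ or $U\cap U^b=\Phi$. Fix $x\in (U\cap B)\setminus\Phi$. We claim:
$$\text{if } b,c\in B \text{ and } xx^b\in U^c,\text{ then } U^b=U. \tag{2}$$
Indeed, suppose $U\cap U^b=\Phi$. By Lemma 1,
$$x=(xx^b)(x^b)^{-1}\in U^cU\cap U^cU^b=U^c\Phi=U^c.$$
So $x\in U\cap U^c$, which forces $U^c=U$. Then $x^b\in U\cap U^b=\Phi$, a contradiction. This proves (2).

Below, $\equiv$ denotes congruence modulo $\Phi$, and $[x,v]=x^{-1}x^v$.

*Case 1: $x\notin P$.* Then $x$ acts on $V$ as a scalar $\lambda\ne1$. The maps $v\mapsto[x,v]$ and $v\mapsto[x^2,v]$ on $P$ induce multiplication on $V$ by $1+\lambda$ and by $1+\lambda^2=(1+\lambda)^2$. Both are bijections of $V$. So for each $v\in P$ there is $u\in P$ with
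$$xx^v=x^2[x,v]\equiv x^2[x^2,u]=(x^2)^u\in U^u.$$
By (2), $U^v=U$, and so $[x,v]\in U$. These commutators cover $P/\Phi$, so $P\le U$.

*Case 2: $x\in P$.* Then $W=(U\cap P)/\Phi$ is a nonzero additive subgroup of $V$. The set
$$E=\{\lambda\in V:\lambda W\subseteq W\}$$
is a subring, hence a subfield, of $V$. It suffices to show that $E=V$, since then $W=V$.

If $\tau$ and $\sigma=1+\tau$ both lie in $T$, then $xx^\tau\equiv x^\sigma\in U^\sigma$, so $\tau\in E$ by (2). This applies to every $\tau\in\mathbb F_q\setminus\{0,1\}$. Hence $\mathbb F_q\subseteq E$, and we are done if $V=\mathbb F_q$.

If $V=\mathbb F_{q^2}$, then $|T|\ge(q^2-1)/3>q-1$, so we may choose $\mu\in T\setminus\mathbb F_q$. Its trace $\mu+\mu^q$ lies in $\mathbb F_q^\times\le T$. Hence $\tau=\mu/(\mu+\mu^q)$ lies in $T\setminus\mathbb F_q$, and $1+\tau=\tau^q\in T$. So $\tau\in E$, and $E=V$. ∎

## 5. Proof of the "only if" direction

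Take an involution $s\in H$. As all involutions are conjugate, we may choose $P$ with $s\in Z$. Lemma 2(a) gives $Z\le K_s\le H$. We assume that $H\ne Z$ and derive a contradiction.

**Step 1: $P\le H$.** For $\mathrm{SL}_2(q)$ this holds because $P=Z$. In the other two families $\Phi=Z<H$, so we may choose $U\le H$ minimal among the closed subgroups properly containing $Z$. By Lemma 3, it is enough to show that $U\cap B\neq Z$.

This is clear if $U\le B$. Otherwise take $g\in U\setminus B$ and put $t=s^g\in U$. Let $z$ be any involution of $Z$. Then $zt$ has odd order: an involution in $\langle zt\rangle$ would commute with both $z\in P$ and $t\in P^g\ne P$, contrary to (F4). So $z$ is conjugate to $t$ in the dihedral group $\langle z,t\rangle\le U$.

Thus all $q-1\ge3$ involutions of $Z$ are conjugate in $U$. An element of $U$ conjugating one of them to a different one lies in $B$ by (F4), and it does not lie in $Z$. Hence $U\cap B\ne Z$.

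**Step 2: $G$ is not $\mathrm{SL}_2(q)$.** If $H$ contained a second Sylow 2-subgroup, then by (F1) it would contain them all, and simplicity would give $H=G$. So $H\le B$, and $H=PS$ with $S=H\cap T$. Since $T$ is cyclic, $S^w=S$. Since also $H\cap H^w\le B\cap B^w=T$, we obtain, in all three families,
$$H\cap H^w=S. \tag{3}$$
In particular, $S$ is closed.

If $G=\mathrm{SL}_2(q)$, then $\Phi=1$, and $S\ne1$ because $H\ne Z=P$. Lemma 3, applied to a minimal nontrivial closed subgroup contained in $S$, gives $P\le S$. This is impossible, as $|S|$ is odd.

**Step 3: an orbit count.** Since $H\le B$, the rule $Hg\mapsto P^g$ defines a $G$-equivariant map from $\Omega$ to the set of Sylow 2-subgroups. Its fibres have size $|B:H|=|T:S|$. Put
$$\Lambda=\{Hwu: 1\ne u\in P\}.$$
This set lies in a single $H$-orbit. By (F1) it has $|P|-1$ points, none of which lies over $P^w$. We count these points by $H^w$-orbits.

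The group $H^w$ contains $P^w$, which is transitive on the Sylow 2-subgroups other than $P^w$. So every $H^w$-orbit meeting $\Lambda$ also meets the fibre over $P$. There are therefore at most $|T:S|$ such orbits.

Each of them contains at most $|S|$ points of $\Lambda$. Indeed, for $\gamma\in\Lambda$, Lemma 1 and (3) give
$$\Lambda\cap\gamma^{H^w}\subseteq\gamma^H\cap\gamma^{H^w}=\gamma^S.$$
It follows that
$$|P|-1\le|T:S|\,|S|=|T|.$$
For ${}^2B_2(q)$ this says $q^2-1\le q-1$, and for $\mathrm{PSU}_3(q)$ it implies $q^3-1\le q^2-1$. Both are false. Hence $H=Z$. ∎

## 6. Proof of the "if" direction

Let $G$ belong to one of the three families, and let $H=Z$. The point stabilizers are the centres of the Sylow 2-subgroups. They have exponent 2, and by (F4) involutions from different point stabilizers never commute.

Let $I,J\in\Omega^n$ be 2-related, and let $Z_i$ be the stabilizer of $I_i$. After reordering the coordinates, we may assume that either $Z_1\ne Z_2$ or all the $Z_i$ are equal. After replacing $J$ by a translate, we may assume that $J_1=I_1$ and $J_2=I_2$.

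Suppose that $J_i\ne I_i$ for some $i$. Since the tuples are 2-related, $J_i=I_i^x=I_i^y$ for some $x\in Z_1$ and $y\in Z_2$. Both $x$ and $y$ are nontrivial, so they are involutions. Now $xy=xy^{-1}\in Z_i$, so $(xy)^2=1$ and $x$ commutes with $y$. Hence $Z_1=Z_2$, and so all the stabilizers $Z_j$ are equal. But then $x$ fixes $I_i$, a contradiction.

Thus $J=I$, and the action is binary. This completes the proof of the Theorem. ∎

**Remark.** Bender's theorem serves only to identify $G$, as it does in [5], and some such recognition result is inherent in the statement. Suppose that $G$ is a nonabelian simple group with one class of involutions, and that commuting is an equivalence relation on its involutions. Each equivalence class, together with $1$, is an elementary abelian subgroup, and the argument of Section 6 shows that the action on its cosets is binary. So the Theorem itself implies that $G$ lies in one of the three families, which is a special case of the Bender–Suzuki classification.
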